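\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ro}{\mathring{\mathcal R}}

\title{Torus Orbits and Slice Links, One Letter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinez and Tyler proved that smooth sliceness of the associated link characterizes the type $A$ braid Richardson varieties with a dense standard-torus orbit. We give a short proof of their full criterion by induction on the length of the braid word. The only geometric computation takes place on a projective line, and no structure theorem for braid varieties is used. The same induction gives their formula for the slice genus. The topological input remains the slice--Bennequin inequality, and we show by an example that the criterion fails for topological sliceness.
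\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a short proof of a theorem of Martinez--Tyler \cite{MT} on torus orbits in braid Richardson varieties. The proof follows what happens when the last letter of the braid word is deleted.

\subsection{Dense orbits and smooth sliceness}

Fix a positive word $\beta$ of length $m$ on $n$ strands, and a permutation $u\in S_n$ below its Demazure product $\delta(\beta)$. These data determine a braid Richardson variety $\Ro_{u,\beta}$ with an action of $T_n=(\C^*)^n/\C^*$, and a \emph{solid multigraph} $G_{u,\beta}$, denoted $T_{u,\beta}$ in \cite{MT}. Both are defined in Section~\ref{sec:defs}. They also determine a link $L_{u,\beta}$, the closure of $\beta\,\beta(u)^{-1}$, where $\beta(u)$ is the positive braid given by a reduced word for $u$.

We use the same letter for a word, its braid, and its permutation. Let $c(\pi)$ count the cycles of a permutation $\pi$, fixed points included. We call a link \emph{smoothly slice} when its components bound pairwise disjoint smooth disks in $B^4$.

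\begin{theorem}[Martinez--Tyler {\cite[Theorem~1.1]{MT}}]\label{thm:main}
For $u\leq\delta(\beta)$, the following five conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
 \item Some $T_n$-orbit is dense in $\Ro_{u,\beta}$.
 \item $T_n$ acts transitively on $\Ro_{u,\beta}$.
 \item The multigraph $G_{u,\beta}$ is a forest.
 \item $m-\ell(u)=n-c(\beta u^{-1})$.
 \item The link $L_{u,\beta}$ is smoothly slice.
\end{enumerate}
\end{theorem}

For ordinary Richardson varieties, Tsukerman--Williams \cite[Proposition~4.12]{TW} give a forest criterion for a dense orbit, and Can--Saha \cite[Theorem~4.7]{CS} give a criterion in all finite types. Escobar \cite{Escobar} studies the corresponding question for brick manifolds. Casals--Gorsky--Gorsky--Simental \cite[Section~2]{CGGS} relate the torus action on a braid variety to the components of its link.

The only earlier proof of Theorem~\ref{thm:main} that we know is in \cite[Section~2]{MT}. It imports the Deodhar decomposition for arbitrary words, the irreducibility and dimension of $\Ro_{u,\beta}$, the openness of the positive stratum, and the Marsh--Rietsch parametrization. It computes the weights on that stratum and excludes the other strata by a reflection-length bound for all distinguished subwords. A quasipositive factorization and the slice--Bennequin inequality then handle the link.

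Of these ingredients we keep only the slice--Bennequin inequality. Our induction uses the \emph{defect}
\[
 D_{u,\beta}=m-\ell(u)-n+c(\beta u^{-1}),
\]
and carries the stabilizer along as part of its hypothesis. A new letter either changes nothing or adds an edge $\{a,b\}$ to the graph. In the second case it puts a copy of $\C^*$ over each old point, on which the old stabilizer acts by $t_b/t_a$. If the old graph is a forest, this action is trivial when the edge closes a cycle and transitive otherwise. The rest of the new variety lies over a variety whose defect is smaller by two. In the transitive case that defect is $-2$, so the rest is empty by induction. We need no global coordinates, and we do not need to know that $\Ro_{u,\beta}$ is irreducible or what its dimension is.

The deletion step itself is classical. It underlies the recursion for $R$-polynomials \cite{KL} and Deodhar's decomposition \cite{Deodhar}, and Gao--Hodges \cite[Section~3.1]{GH} use it to compute the span of the roots in a Bruhat interval. The relation between forests and products of transpositions goes back to D\'enes \cite{Denes}. The drop of the defect by two is a one-letter form of the bound in \cite[Section~2.5]{MT}. Our contribution is the induction hypothesis of Proposition~\ref{prop:dichotomy}, with which a single deletion suffices.

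The method also gives the quantitative form of the theorem. For an oriented link $L$ with $c$ components, consider smooth compact oriented surfaces in $B^4$ that are bounded by $L$ and have no closed component. Denote their largest Euler characteristic by $\chi_4(L)$, and put $g_4(L)=(c-\chi_4(L))/2$. Such a surface has Euler characteristic at most $c$, with equality only for $c$ disks. Hence $g_4(L)=0$ exactly when $L$ is smoothly slice.

Let $\kappa$ count the components of $G_{u,\beta}$, put $c=c(\beta u^{-1})$, and let $C$ be the codimension in $\Ro_{u,\beta}$ of the orbit of a general point.

\begin{theorem}[Martinez--Tyler {\cite[Theorem~1.2]{MT}}]\label{thm:genus}
For $u\leq\delta(\beta)$ and $L=L_{u,\beta}$,
\[
 C=m-\ell(u)-n+\kappa=b_1(G_{u,\beta}),\qquad 2g_4(L)=C+c-\kappa.
\]
Moreover $g_4(L)\leq C\leq 2g_4(L)$, and $C=2g_4(L)$ when $L$ is a knot.
\end{theorem}

\subsection{Topological sliceness}

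One might hope to replace the slice--Bennequin inequality by signatures or another classical invariant. The following example shows that no obstruction to topological sliceness is enough.

\begin{proposition}\label{prop:top}
There is a pair $u\leq\delta(\beta)$ on ten strands such that $D_{u,\beta}=2$ and $L_{u,\beta}$ is a knot bounding a locally flat disk in $B^4$.
\end{proposition}

\subsection*{Conventions and organization}

We work over $\C$ with the Zariski topology. Products of permutations are compositions of functions, $\ell$ is Coxeter length, and $\leq$ is Bruhat order. Thus $u<us_i$ exactly when $u(i)<u(i+1)$. A pair of parallel edges counts as a cycle.

Section~\ref{sec:braid} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:genus} proves Theorem~\ref{thm:genus}, and Section~\ref{sec:example} proves Proposition~\ref{prop:top}. We do not treat the results of \cite{MT} on positroid links and affine Richardson varieties.

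\section{Braid Richardson varieties and the last letter}\label{sec:braid}

We first describe a projective line of flags. This tells us the effect of deleting a letter, and Theorem~\ref{thm:main} follows by induction.

\subsection{Galleries and the solid multigraph}\label{sec:defs}

Let $B_+$ and $B_-$ be the upper and lower triangular subgroups of $\operatorname{GL}_n(\C)$. The variety of complete flags $F=(F^1\subset\cdots\subset F^n)$ is the disjoint union of the $T_n$-stable cells $\Omega_u=B_-\dot uB_+/B_+$, where $\dot u$ is the permutation matrix of $u$. The cell $\Omega_u$ has codimension $\ell(u)$. Call the index of the first nonzero coordinate of a vector its \emph{pivot}. Then $\Omega_u$ consists of the flags spanned by ordered bases with pivots $u(1),\ldots,u(n)$.

Two flags are \emph{$s_i$-neighbors} if they differ in the $i$-dimensional subspace and nowhere else. For $\beta=(s_{i_1},\ldots,s_{i_m})$ and any $u\in S_n$, set
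\[
 \Ro_{u,\beta}=\{(F_0,\ldots,F_m): F_0=B_+,\ F_j\text{ is an $s_{i_j}$-neighbor of }F_{j-1},\ F_m\in\Omega_u\}.
\]
The torus $T_n$ acts on all the flags simultaneously. The Demazure product is given by $\delta(\varnothing)=e$ and $\delta(\gamma s)=\max(\delta(\gamma),\delta(\gamma)s)$.

Put $u_m=u$ and $u_{j-1}=\min(u_j,u_js_{i_j})$. The multigraph $G_{u,\beta}$ on $\{1,\ldots,n\}$ has an edge $\{u_j(i_j),u_j(i_j+1)\}$ for each $j$ with $u_{j-1}=u_j$. For a multigraph $G$ on these vertices, let
\[
 K(G)=\{t\in T_n: t_a=t_b\text{ for every edge }\{a,b\}\text{ of }G\}.
\]

\subsection{Pencils of flags}

Let $s=s_i$. An \emph{$s$-pencil} is the projective line formed by a flag and its $s$-neighbors. Suppose $v<vs$, and put $a=v(i)$ and $b=v(i+1)$, so that $a<b$.

\begin{lemma}\label{lem:pencil}
Let $P$ be an $s$-pencil meeting $\Omega_v\cup\Omega_{vs}$. One flag of $P$ lies in $\Omega_{vs}$, and all the others lie in $\Omega_v$. For $F\in P\cap\Omega_v$, the neighbors of $F$ in $P\cap\Omega_v$ form a copy of $\C^*$, on which every $t\in T_n$ fixing $F$ acts as multiplication by $t_b/t_a$.
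\end{lemma}

\begin{proof}
Exchanging the $i$th and $(i+1)$st basis vectors takes a flag of $\Omega_{vs}$ to a neighbor in $\Omega_v$, so $P$ meets $\Omega_v$. Write $F\in P\cap\Omega_v$ as $h\dot vB_+$ with $h\in B_-$, and let $f_1,\ldots,f_n$ be the columns of $h\dot v$. The pencil consists of the flags $F(z)$, obtained by replacing $f_i$ with $f_i+zf_{i+1}$ for $z\in\C$, and the flag $F(\infty)$, obtained by exchanging $f_i$ and $f_{i+1}$. Since $a<b$, the pivots show that $F(z)\in\Omega_v$ and $F(\infty)\in\Omega_{vs}$.

If $t$ fixes $F=F(0)$, it preserves $P$ and therefore fixes $F(\infty)$, the only flag of $P$ in $\Omega_{vs}$. Hence $f_i$ and $f_{i+1}$ are eigenvectors of $t$ on $F^{i+1}/F^{i-1}$. The matrix of $t$ in the basis $f_1,\ldots,f_n$ is $\dot v^{-1}(h^{-1}th)\dot v$, and $h^{-1}th$ has the same diagonal as $t$. The eigenvalues are thus $t_a$ and $t_b$, so $tF(z)=F(zt_b/t_a)$.
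\end{proof}

\subsection{Descents and ascents}\label{sec:delete}

Write $X,G,L,D$ for the variety, multigraph, link, and defect of $(u,\beta)$. Put $d=m-\ell(u)$ and $\pi=\beta u^{-1}$, so that $D=d-n+c(\pi)$. Suppose $\beta=\gamma s$ with $s=s_i$, and let $p$ be the equivariant morphism that forgets $F_m$.

\emph{Descent: $us<u$.} By Lemma~\ref{lem:pencil} with $v=us$, the map $p$ is a bijection from $X$ to $\Ro_{us,\gamma}$. The pairs $(u,\beta)$ and $(us,\gamma)$ have the same $G$, $d$, $\pi$, and $D$. They also have the same link, because $\beta(u)=\beta(us)\sigma_i$.

\emph{Ascent: $us>u$.} Mark the data of $(u,\gamma)$ with a prime and those of $(us,\gamma)$ with a double prime. By Lemma~\ref{lem:pencil} with $v=u$, the map $p$ sends $X$ onto $X'\cup X''$, with fibers $\C^*$ over $X'$ and $\C$ over $X''$. The closure of $\Omega_{us}$ misses the orbit $\Omega_u$, since it is $B_-$-stable and has smaller dimension. Hence the $T_n$-stable subset $U=p^{-1}(X')$ is open in $X$.

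With $a=u(i)$ and $b=u(i+1)$, the definitions give
\begin{equation}\label{eq:data}
 G=G'+\{a,b\},\qquad d=d'+1=d''+2,\qquad \pi=\pi'\,(a\ b)=\pi''.
\end{equation}
Multiplication by $(a\ b)$ splits a cycle containing both $a$ and $b$, and otherwise merges their two cycles. Therefore
\begin{equation}\label{eq:defect}
 D''=D-2,\qquad
 D=\begin{cases}
 D'+2,&\text{if $a$ and $b$ lie in one cycle of $\pi'$},\\
 D',&\text{otherwise}.
 \end{cases}
\end{equation}

It remains to follow the hypothesis $u\leq\delta(\beta)$. In either case let $x=\min(u,us)$ and $w=\delta(\beta)$. Since $x<xs$ and $ws<w$, the lifting property \cite[Proposition~2.2.7]{BB} says that $x\leq ws$, $x\leq w$, and $xs\leq w$ are equivalent. As $\delta(\gamma)\in\{w,ws\}$, we get
\begin{equation}\label{eq:lifting}
 u\leq\delta(\beta)\iff\min(u,us)\leq\delta(\gamma).
\end{equation}
Induction on $m$ now gives
\begin{equation}\label{eq:nonempty}
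 X\neq\varnothing\iff u\leq\delta(\beta).
\end{equation}
Indeed, both sides say $u=e$ when $m=0$, and a descent changes neither side. At an ascent, $X$ is nonempty exactly when $u\leq\delta(\gamma)$ or $us\leq\delta(\gamma)$, and the second inequality implies the first.

\subsection{The defect and the standard action}

\begin{proposition}\label{prop:dichotomy}
Every pair with $u\leq\delta(\beta)$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
 \item $D=0$, the multigraph $G$ is a forest whose components have the cycles of $\pi$ as vertex sets, and $X$ is a single orbit with stabilizer $K(G)$.
 \item $D>0$, the multigraph $G$ contains a cycle, and $X$ has no dense orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $m$. If $m=0$, then $u=e$, the variety is a point, and (A) holds. At a descent, induction applies to $(us,\gamma)$ by \eqref{eq:lifting}. Both alternatives pass to $(u,\beta)$, because the bijective morphism $p$ preserves orbits and stabilizers and sends dense sets to dense sets.

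At an ascent, induction applies to $(u,\gamma)$, and $U$ is nonempty by \eqref{eq:nonempty}. A dense orbit of $X$, if there is one, meets $U$ and hence lies in $U$. There are three cases.

\emph{Case 1: $(u,\gamma)$ satisfies \textup{(B)}.} Then $D\geq D'>0$ and $G\supset G'$ contains a cycle. A dense orbit of $X$ would map to a dense orbit of $X'$. Thus (B) holds.

\emph{Case 2: $(u,\gamma)$ satisfies \textup{(A)}, and $a,b$ lie in one component of $G'$.} The new edge closes a cycle, and $D=2$ by \eqref{eq:defect}. The character $t_b/t_a$ is trivial on the stabilizer $K(G')$. By Lemma~\ref{lem:pencil}, each orbit in $U$ therefore meets each fiber $\C^*$ in exactly one point, so it is not open. Orbits are locally closed, so a dense orbit would be open. Thus (B) holds.

\emph{Case 3: $(u,\gamma)$ satisfies \textup{(A)}, and $a,b$ lie in different components of $G'$.} The new edge joins two trees, and $(a\ b)$ merges the corresponding cycles of $\pi'$. By \eqref{eq:defect}, we have $D=0$ and $D''=-2$. Neither alternative allows a negative defect, so induction gives $us\not\leq\delta(\gamma)$. Hence $X''=\varnothing$ by \eqref{eq:nonempty}, and $X=U$. The character $t_b/t_a$ maps $K(G')$ onto $\C^*$ with kernel $K(G)$. By Lemma~\ref{lem:pencil}, the group $K(G')$ is transitive on each fiber of $p$, with stabilizer $K(G)$. Since $T_n$ is transitive on $X'$, alternative (A) holds.
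\end{proof}

\subsection{Bands and sliceness}

We use the slice--Bennequin inequality, which Rudolph deduced from a theorem of Kronheimer--Mrowka.

\begin{theorem}[Rudolph {\cite[Section~3]{Rudolph}}]\label{thm:SB}
If a link $L$ is the closure of a braid on $n$ strands with exponent sum $k$, then $\chi_4(L)\leq n-k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i)--(iv) all hold in alternative (A) of Proposition~\ref{prop:dichotomy} and all fail in alternative (B).

For the empty word, $L$ bounds $n$ disjoint disks. A descent does not change the link. An ascent inserts one crossing, changing $\gamma\,\beta(u)^{-1}$ to $\gamma\,\sigma_i\,\beta(u)^{-1}$, and this is an oriented band attachment. By induction and \eqref{eq:lifting}, the link $L$ bounds a surface in $B^4$ made of $n$ disks and $d$ bands. The braid $\beta\,\beta(u)^{-1}$ has exponent sum $d$, so Theorem~\ref{thm:SB} gives $\chi_4(L)=n-d$. Since $L$ has $c(\pi)$ components,
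\begin{equation}\label{eq:genus}
 2g_4(L)=c(\pi)-n+d=D.
\end{equation}
Hence (iv) and (v) are equivalent.
\end{proof}

\section{Orbit codimension and slice genus}\label{sec:genus}

The same deletion step computes the generic stabilizer for any defect. We keep the notation of Section~\ref{sec:delete} and assume $u\leq\delta(\beta)$.

\begin{lemma}\label{lem:generic}
The variety $X$ has dimension $d$, and all points of some dense open subset have stabilizer $K(G)$.
\end{lemma}

\begin{proof}
We show by induction that $\dim X=d$ and that the stabilizer is $K(G)$ outside a closed subset $Z$ of dimension less than $d$. For $m=0$ take $Z=\varnothing$, and at a descent pull back along $p$. At an ascent, $\dim U=d'+1=d$, while $X\setminus U$ is empty or has dimension $d''+1=d-1$. By Lemma~\ref{lem:pencil}, the stabilizer of $x\in U$ is cut out of the stabilizer of $p(x)$ by $t_a=t_b$. So we may take $Z=(X\setminus U)\cup p^{-1}(Z')$.

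Without the condition on $F_m$, the sequences of flags form an iterated affine-line bundle of dimension $m$. Inside it, $X$ is locally defined by $\ell(u)$ equations, because $\Omega_u$ is smooth of codimension $\ell(u)$. Every component of $X$ thus has dimension at least $d$, and $X\setminus Z$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Since $\dim K(G)=\kappa-1$, a general orbit has dimension $n-\kappa$. The multigraph has $d$ edges by \eqref{eq:data}, so $C=d-n+\kappa=b_1(G)$. Equation~\eqref{eq:genus} becomes $2g_4(L)=C+c-\kappa$.

By \eqref{eq:data}, the permutation $\pi$ is a product of the edge transpositions of $G$. Each of its cycles therefore lies in a component of $G$. This gives $c\geq\kappa$ and $C\leq2g_4(L)$, with equality when $c=1$. It also shows that whenever \eqref{eq:defect} raises the defect by two, the new edge closes a cycle and raises $b_1$ by one. Hence $D\leq2b_1(G)$, that is, $g_4(L)\leq C$.
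\end{proof}

For a knot, any oriented surface in $B^4$ bounded by $L$ and made of $n$ disks and $d$ bands has genus $(d-n+1)/2=g_4(L)$. This applies to the ribbon surface of \cite{MT}.

\section{A topologically slice example}\label{sec:example}

We adapt Rudolph's quasipositive untwisted doubles \cite[Section~2]{Rudolph}. The additional point is to put the bands in an order that a braid Richardson link allows. For $a<b$, let
\[
 \sigma_{a,b}=(\sigma_a\cdots\sigma_{b-2})\,\sigma_{b-1}\,(\sigma_a\cdots\sigma_{b-2})^{-1}.
\]
The closure of a product of these braids bounds a Seifert surface in $S^3$ with $n$ disks, in which each factor $\sigma_{a,b}$ gives a band from disk $a$ to disk $b$ \cite[Section~2]{Rudolph}. Let $w_0$ be the longest element of $S_n$.

\begin{lemma}\label{lem:lex}
Any product of braids $\sigma_{a,b}$ whose indices $(a,b)$ weakly increase in lexicographic order equals $\beta\,\beta(w_0)^{-1}$ for a positive word $\beta$ with $\delta(\beta)=w_0$.
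\end{lemma}

\begin{proof}
Write $\beta(w_0)=W_1\cdots W_{n-1}$ with $W_a=\sigma_1\cdots\sigma_{n-a}$. The braid relations give $W_a\sigma_j=\sigma_{j+1}W_a$ for $j<n-a$. If $Q$ is the prefix of this word preceding the letter $\sigma_k$ of $W_a$, it follows that $Q\sigma_k=\sigma_{a,a+k}Q$. So we obtain $\beta$ by inserting, for each factor $\sigma_{a,b}$, one more copy of the letter $\sigma_{b-a}$ next to that letter of $W_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Take $n=10$. For $r=0,1,2$, let $L_r$ be the closure of
\[
 \sigma_{1,3}\,\sigma_{1,8}\,\sigma_{2,4}\,\sigma_{2,9}\,\sigma_{3,5}\,\sigma_{4,6}\,\sigma_{5,7}\,\sigma_{6,8}\,\sigma_{7,10}\,\sigma_{9,10}^{\,r}.
\]
The first nine bands join the disks along the path $9,2,4,6,8,1,3,5,7,10$. Hence $L_0$ is an unknot and $L_1$ bounds an annulus. The braids for $L_0$ and $L_2$ have the same permutation, so $L_2$ is a knot. By Lemma~\ref{lem:lex}, we have $L_2=L_{w_0,\beta}$ with $d=11$ and $D=11-10+1=2$.

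We compute the linking number of $L_1$. At any point along its braid, put $\epsilon_k=1$ if position $k$ is occupied by the first component and $\epsilon_k=-1$ otherwise. The factor $\sigma_{a,b}$ exchanges $\epsilon_a$ and $\epsilon_b$. When these signs differ, its signed number of crossings between the two components is $1-\epsilon_a\sum_{a<k<b}\epsilon_k$. Starting from the positions $1,2,8,9$ gives the following table.
\[
\begin{array}{c|c|r}
 \text{factor}&\text{positions with $\epsilon_k=1$ before it}&\text{crossings}\\ \hline
 \sigma_{1,3}&1,2,8,9&0\\
 \sigma_{1,8}&2,3,8,9&-1\\
 \sigma_{2,4}&1,2,3,9&0\\
 \sigma_{2,9}&1,3,4,9&-1\\
 \sigma_{3,5}&1,2,3,4&0\\
 \sigma_{4,6}&1,2,4,5&0\\
 \sigma_{5,7}&1,2,5,6&0\\
 \sigma_{6,8}&1,2,6,7&0\\
 \sigma_{7,10}&1,2,7,8&1\\
 \sigma_{9,10}&1,2,8,10&1
\end{array}
\]
The last factor restores the positions $1,2,8,9$, so they do form one of the two components. The crossings sum to zero. Thus the linking number vanishes, the annulus has Seifert matrix $(0)$, and the Conway polynomial $\nabla_{L_1}$ is zero. The skein relation gives
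\[
 \nabla_{L_2}=\nabla_{L_0}+z\nabla_{L_1}=1.
\]
By Freedman's theorem, a knot with Alexander polynomial one bounds a locally flat disk in $B^4$ \cite[Theorem~11.7B]{FQ}.
\end{proof}

By Theorem~\ref{thm:main}, this topologically slice knot is not smoothly slice, and its braid Richardson variety has no dense orbit.

\begin{thebibliography}{CGGS}

\bibitem[BB]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[CS]{CS}
M.~B. Can and P.~Saha, \emph{Toric Richardson varieties}, preprint, 2023.

\bibitem[CGGS]{CGGS}
R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental, \emph{Algebraic weaves and braid varieties}, arXiv:2012.06931.

\bibitem[D\'en]{Denes}
J.~D\'enes, \emph{The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 63--71.

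\bibitem[Deo]{Deodhar}
V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[Esc]{Escobar}
L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. \textbf{23} (2016), Paper 2.25.

\bibitem[FQ]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GH]{GH}
Y.~Gao and R.~Hodges, \emph{Orbit structures and complexity in Schubert and Richardson varieties}, arXiv:2405.13774.

\bibitem[KL]{KL}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[MT]{MT}
T.~C. Martinez and M.~J. Tyler, \emph{Toric Richardson varieties and slice links}, arXiv:2609.28536.

\bibitem[Rud]{Rudolph}
L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

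\bibitem[TW]{TW}
E.~Tsukerman and L.~Williams, \emph{Bruhat interval polytopes}, Adv. Math. \textbf{285} (2015), 766--810.

\end{thebibliography}

\end{document}
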